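\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ha}{\mathbb{C}^+}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Monotone increment processes: a short proof]{Monotone Increment Processes,
Markov Processes, and Loewner Chains: a Short Proof of the Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franz, Hasebe and Schlei{\ss}inger found bijections between self-adjoint processes
with monotonically independent increments, additive Loewner chains, and
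$\rhd$-homogeneous Markov processes. We give a short proof of their theorem, with
no assumption on supports or moments. The independence of an increment and the
Markov property turn out to be two forms of one linear equation. This equivalence
gives the composition law for the increments, the uniqueness of the operator
process, and its construction from a Markov process.
\end{abstract}

\maketitle

\section*{Preface}

The main theorem of \cite{FHS20} describes one object in three languages: those of
operator theory, of conformal mappings, and of classical probability. Its difficult
parts concern operators. These may be unbounded, and their distributions need not
have any moments.

The original proof meets this difficulty three times, with three different tools:
approximation by bounded operators, Trotter's product formula, and an explicit
formula for the resolvent of an increment. We show that a single elementary
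observation, together with a cut-off argument, can take the place of all three.

\section{Introduction}

The definitions below are those of \cite{FHS20}.

\subsection{Quantum probability}

A \emph{quantum probability space} $(H,\xi)$ is a complex Hilbert space with a unit
vector. For bounded operators $a$ we put $\Phi(a)=\langle\xi,a\xi\rangle$, the inner
product being linear in its second argument. We write $C_b$ for the bounded
continuous functions $\R\to\C$, and $\mu(f)=\int f\,\dd\mu$.

If $A$ is self-adjoint and $h\in H$, the spectral measure $\sigma^A_h$ is given by
$\sigma^A_h(f)=\langle h,f(A)h\rangle$. The \emph{distribution} of $A$ is
$\sigma^A_\xi$. For an essentially self-adjoint operator, distributions, functional
calculus and independence refer to the closure. The domain of $A\pm B$ is always
$D(A)\cap D(B)$, and $A\subset B$ means that $B$ extends $A$.

A probability measure $\mu$ on $\R$ has the \emph{Cauchy transform} and the
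\emph{$F$-transform}
\[
G_\mu(z)=\int_\R\frac{\mu(\dd x)}{z-x},\qquad F_\mu(z)=\frac1{G_\mu(z)},
\qquad z\in\Ha=\{z:\operatorname{Im}z>0\}.
\]
Muraki's \emph{monotone convolution} \cite{Mur00} is defined by
$F_{\mu\rhd\nu}=F_\mu\circ F_\nu$.

\subsection{Monotone independence}

\begin{definition}\label{def:indep}
Let $B_1,\dots,B_n$ be self-adjoint and put
$\cA_j=\{f(B_j):f\in C_b,\ f(0)=0\}$. The tuple $(B_1,\dots,B_n)$ is
\emph{monotonically independent} if
\begin{enumerate}[\rm(i)]
\item $\Phi(a_1\cdots a_m)=\Phi(a_1)\cdots\Phi(a_m)$ whenever $a_l\in\cA_{i_l}$ and
$i_1>\dots>i_p<\dots<i_m$ for some $1\le p\le m$;
\item $aba'=\Phi(b)\,aa'$ whenever $a\in\cA_i$, $b\in\cA_j$, $a'\in\cA_k$ and $i<j>k$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:saip}
A \emph{self-adjoint additive monotone increment process (SAIP)} is a family
$(X_t)_{t\ge0}$ of essentially self-adjoint operators on $(H,\xi)$, with $X_0=0$,
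such that
\begin{enumerate}[\rm(a)]
\item $X_t-X_s$ is essentially self-adjoint for $s\le t$;
\item $D(X_s)\cap D(X_t)\cap D(X_u)$ is dense and is a core for $X_u-X_s$, for
$s\le t\le u$;
\item the distribution $\mu_{st}$ of $X_t-X_s$ is weakly continuous in $(s,t)$;
\item $(X_{t_1},X_{t_2}-X_{t_1},\dots,X_{t_n}-X_{t_{n-1}})$ is monotonically
independent for $0\le t_1\le\dots\le t_n$.
\end{enumerate}
Two SAIPs are \emph{equivalent} if they give the same values to
$\Phi(f_1(X_{s_1})\cdots f_m(X_{s_m}))$ for all $f_l\in C_b$ and all $s_l\ge0$, in
any order.
\end{definition}

\subsection{Loewner chains and Markov processes}

\begin{definition}
Let $(F_{st})_{0\le s\le t}$ be $F$-transforms of probability measures on $\R$ with
$F_{ss}=\mathrm{id}$ and $F_{st}\circ F_{tu}=F_{su}$, depending continuously on
$(s,t)$ for locally uniform convergence. Then $(F_t)_{t\ge0}=(F_{0t})_{t\ge0}$ is an
\emph{additive Loewner chain} with \emph{transition mappings} $F_{st}$.
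\end{definition}

For a probability kernel $k$ on $\R$ we write $(kf)(x)=\int f(y)\,k(x,\dd y)$.

\begin{definition}
Let $(M_t)_{t\ge0}$ be a real-valued Markov process, adapted to a filtration
$(\cF_t)$, with transition kernels $k_{st}$. Thus $k_{ss}(x,\cdot)=\delta_x$,
$k_{st}k_{tu}=k_{su}$, and $\E[f(M_t)\,|\,\cF_s]=(k_{st}f)(M_s)$ for bounded Borel
$f$. The process is \emph{$\rhd$-homogeneous} if
\[
\delta_x\rhd k_{st}(y,\cdot)=k_{st}(x+y,\cdot),\qquad x,y\in\R,
\]
and each map $(s,t)\mapsto k_{st}(x,\cdot)$ is weakly continuous. Two Markov
processes are \emph{equivalent} if their finite-dimensional distributions agree.
\end{definition}

\subsection{Summary of results}

We prove the following theorem, which is Theorem 1.14 in the arXiv version of
\cite{FHS20}, including the description of the maps given there.

\begin{theorem}[Franz, Hasebe, Schlei{\ss}inger]\label{thm:main}
The following three classes are in bijection:
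\begin{enumerate}[\rm(1)]
\item SAIPs $(X_t)$, up to equivalence;
\item additive Loewner chains $(F_t)$;
\item $\rhd$-homogeneous Markov processes $(M_t)$ with $M_0=0$, up to equivalence.
\end{enumerate}
From {\rm(1)} to {\rm(2)}, $F_t$ is the $F$-transform of the distribution of $X_t$.
From {\rm(2)} to {\rm(3)}, the kernels are given by
\begin{equation}\label{eq:kernel}
\int_\R\frac{k_{st}(x,\dd y)}{z-y}=\frac1{F_s^{-1}\circ F_t(z)-x},
\qquad z\in\Ha,\ x\in\R.
\end{equation}
From {\rm(3)} to {\rm(1)}, one takes $H=L^2(\Omega,\cF,\mathbb P)$,
$\xi=\mathbf 1_\Omega$, and
\begin{equation}\label{eq:model}
X_th=\E[M_th\,|\,\cF_t],\qquad D(X_t)=\{h\in H:M_th\in H\}.
\end{equation}
Applying the three maps in turn, from any starting class, gives the identity.
\end{theorem}

The idea is as follows. Think of $A$, $B$ and $C=A+B$ as $X_s$, $X_t-X_s$ and $X_t$,
and of $P$ as the projection onto the past at time $s$. The operator $A$ vanishes on
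$\ker P$. So if $Pu=\eta$, then $Au=A\eta$, and the equations
\begin{equation}\label{eq:idea}
(z-B)u=w\eta\qquad\text{and}\qquad(z-C)u=(w-A)\eta
\end{equation}
are the same. With $w=F_{st}(z)$, the first equation expresses the independence of
$B$ from the past, and the second expresses the Markov property. This is
Proposition~\ref{prop:key}. The table compares the two proofs.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{3.5cm}|p{6.2cm}|p{3.7cm}}
Step & In \cite{FHS20} & Here\\ \hline
Composition law & Muraki's formula for bounded operators, strong resolvent limits
 & \eqref{eq:idea}, left to right\\
Uniqueness of the SAIP & Trotter's formula, Fourier inversion
 & \eqref{eq:idea}, left to right\\
Independence in \eqref{eq:model} & explicit resolvent of $X_t-X_s$,
 Stone--Weierstrass theorem & \eqref{eq:idea}, right to left\\
Domains in \eqref{eq:model} & the same resolvent, conditional $L^2$-estimates
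 & a cut-off\\
Existence of $F_s^{-1}$ & time change, Loewner's equation & a continuity argument
\end{tabular}
\end{center}

The objects in the proof all come from earlier work. The kernels \eqref{eq:kernel}
go back to Biane \cite{Bia98}, Muraki \cite{Mur00} and Letac and Malouche
\cite{LM00}. The model \eqref{eq:model}, and the use of conditional expectations to
verify its independence, are from \cite{FHS20}. The closest precursor of
Proposition~\ref{prop:key} is due to Franz and Muraki \cite[Section~3]{FM05}.
Following Biane, they used a Neumann series to prove its first implication for
bounded operators on a tensor product. Lemma~\ref{lem:flag} is a coordinate-free
version of their projections. When $P$ has rank one, \eqref{eq:idea} amounts to the
Aronszajn--Krein formula for rank-one perturbations; see \cite{LT15}. The
composition law for unbounded operators and a cyclic vector was proved by Franz
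\cite{Fra09}. What we add is that the passage from independence to the Markov
property is reversible, that it needs neither series nor boundedness, and that its
two directions give uniqueness and existence.

To our knowledge, \cite{FHS20} contains the only earlier proof for arbitrary
distributions. Bounded processes are constructed in \cite{FM05}, \cite{Jek20} and
\cite[Section~7.1]{Sch20}. The notes \cite{Has} also treat these processes; we have
not compared our arguments with those given there. We do not discuss the other
results of \cite{FHS20}, and we use none of its statements.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the standard facts we need.
Section~\ref{sec:loewner} shows that a Loewner chain determines its transition
mappings. Section~\ref{sec:key} makes \eqref{eq:idea} precise, and
Section~\ref{sec:corr} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

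\subsection{$F$-transforms and kernels}

The following facts are classical; see \cite[Section~2]{Maa92} and
\cite[Section~5]{BV93}.
\begin{itemize}
\item[(F1)] A finite positive measure on $\R$ is determined by its Cauchy transform
on $\Ha$.
\item[(F2)] A holomorphic map $F\colon\Ha\to\Ha$ is the $F$-transform of a
probability measure if and only if $F(iy)/(iy)\to1$ as $y\to\infty$.
\item[(F3)] For probability measures, $\mu_n\to\mu$ weakly if and only if
$F_{\mu_n}\to F_\mu$ locally uniformly.
\end{itemize}

Let $\nu$ be a probability measure. By (F2) there is a probability measure
$k_\nu(x,\cdot)=\delta_x\rhd\nu$ with $F$-transform $F_\nu-x$. By (F3) it is weakly
continuous in $(x,\nu)$. Hence $k_\nu$ maps $C_b$ into $C_b$, and it is a probability
kernel by the monotone class theorem. The measure
$\int\mu(\dd x)\,k_\nu(x,\cdot)$ has Cauchy transform $G_\mu\circ F_\nu$. Therefore
\begin{equation}\label{eq:conv}
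(\mu\rhd\nu)(f)=\mu(k_\nu f)\qquad\text{and}\qquad k_\mu k_\nu=k_{\mu\rhd\nu},
\end{equation}
where the second identity follows from the first and the associativity of $\rhd$.

\subsection{Self-adjoint operators}

Besides the spectral theorem, we use three facts.
\begin{itemize}
\item[(O1)] A densely defined symmetric operator $T$ is essentially self-adjoint if
and only if $z-T$ has dense range for $z=\pm i$. Adding a bounded self-adjoint
operator preserves essential self-adjointness. See
\cite[Corollary to Theorem VIII.3, and Theorem X.12]{RS}.
\item[(O2)] If $T$ is essentially self-adjoint and $S\supset T$ is symmetric, then
$S\subset S^*\subset T^*=\overline T$.
\item[(O3)] Let $A$ be self-adjoint and let $P$ be an orthogonal projection with
$\ker P\subset\ker A$; in particular $\ker P\subset D(A)$. Then $f(A)$ acts on
$\ker P$ as the scalar $f(0)$, for every $f\in C_b$. Taking adjoints, we see that
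$f(A)$ commutes with $P$, and that $f(A)=Pf(A)=f(A)P$ if $f(0)=0$.
\end{itemize}

\section{Loewner chains}\label{sec:loewner}

By a \emph{hemigroup} we mean a weakly continuous family $(\mu_{st})_{0\le s\le t}$
of probability measures on $\R$ with $\mu_{ss}=\delta_0$ and
$\mu_{st}\rhd\mu_{tu}=\mu_{su}$. By (F3), the families $(F_{\mu_{st}})$ coming from
hemigroups are exactly the families of transition mappings of additive Loewner
chains.

The next lemma is known, and arguments of this kind are standard for evolution
families; compare \cite[Lemma~4.7]{CDG13} and \cite{HHY22}.

\begin{lemma}\label{lem:univ}
Each map $F_t$ of an additive Loewner chain is injective. Consequently
$F_{st}=F_s^{-1}\circ F_t$, and $(\mu_{st})\mapsto(F_{\mu_{0t}})$ is a bijection from
hemigroups to additive Loewner chains.
\end{lemma}

\begin{proof}
Suppose that $F_t(a)=F_t(b)$ with $a\ne b$. The curves $a_s=F_{st}(a)$ and
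$b_s=F_{st}(b)$ agree at $s=0$ and differ at $s=t$. Let $r<t$ be the last time at
which they agree, and fix a closed disc $\Delta\subset\Ha$ centred at $a_r$. As
$s\downarrow r$, we have $F_{rs}\to\mathrm{id}$ locally uniformly. So for $s>r$ close
to $r$, we have $a_s,b_s\in\Delta$ and $|F_{rs}'-1|\le\frac12$ on $\Delta$. This gives
the contradiction
\[
0=|a_r-b_r|=|F_{rs}(a_s)-F_{rs}(b_s)|\ge\tfrac12|a_s-b_s|>0.
\]
The other claims follow from $F_t=F_s\circ F_{st}$ and (F1).
\end{proof}

\section{Monotone independence and the Markov property}\label{sec:key}

We first express monotone independence through projections.

\begin{lemma}\label{lem:flag}
Let $B_1,\dots,B_n$ be self-adjoint, with distributions $\nu_1,\dots,\nu_n$. They are
monotonically independent if and only if there are orthogonal projections
$Q_0\le\dots\le Q_n$ such that $Q_0\xi=\xi$ and, for $1\le j\le n$ and $f\in C_b$,
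\[
\ker Q_j\subset\ker B_j,\qquad Q_{j-1}f(B_j)Q_{j-1}=\nu_j(f)\,Q_{j-1}.
\]
\end{lemma}

\begin{proof}
Suppose that the projections exist. Let $b\in\cA_j$, and let $a,a'$ belong to
algebras of index less than $j$. By (O3) we may insert $Q_{j-1}$ on both sides of $b$
in $aba'$ and in $ab\xi$. Thus $aba'=\Phi(b)aa'$ and $ab\xi=\Phi(b)a\xi$. The first
identity is (ii). In the product in (i), the second identity lets us factor out
$a_m,\dots,a_{p+1}$ one at a time, and its adjoint does the same for
$a_1,\dots,a_{p-1}$. This proves (i).

Conversely, assume independence. Let $Q_j$ project onto the closed span of $\xi$ and
$\cA_1H,\dots,\cA_jH$. A vector in $\ker Q_j$ is orthogonal to the range of
$\arctan B_j$, so it lies in $\ker(\arctan B_j)=\ker B_j$. Put
$c=f(B_j)-\nu_j(f)I$. Then $c=b-\Phi(b)I$ with $b=f(B_j)-f(0)I\in\cA_j$, and
$\Phi(c)=0$. Let $a,a'$ belong to algebras of index less than $j$. Then $aca'=0$ by
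(ii). Expanding $c$ and using (i), we also get
\[
\|ac\xi\|^2=\Phi(c^*a^*ac)=\Phi(c^*)\Phi(a^*a)\Phi(c)=0 ,
\]
and likewise $ac^*\xi=0$. Hence $\langle h,ch'\rangle=0$ for all $h,h'$ in the set
spanning $Q_{j-1}H$. That is, $Q_{j-1}cQ_{j-1}=0$.
\end{proof}

The following proposition is the central step.

\begin{proposition}\label{prop:key}
Let $A,B,C$ be self-adjoint, let $P$ be an orthogonal projection with
$\ker P\subset\ker A$, and let $\nu$ be a probability measure on $\R$. Consider the
conditions
\begin{align*}
Pf(B)P&=\nu(f)\,P&&\text{for all }f\in C_b,\tag{I}\\
Pf(C)P&=(k_\nu f)(A)\,P&&\text{for all }f\in C_b.\tag{M}
\end{align*}
If $A+B\subset C$, then {\rm(I)} implies {\rm(M)}. If $C-A\subset B$, then {\rm(M)}
implies {\rm(I)}.
\end{proposition}

\begin{proof}
By (O3) and polarization, (I) says that $\sigma_h^B=\|h\|^2\nu$ for all $h\in PH$,
and (M) says that $\sigma^C_h=\int\sigma_h^A(\dd x)\,k_\nu(x,\cdot)$ for all
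$h\in PH$. By (F1) it is therefore enough to consider $f(x)=1/(z-x)$ with $z\in\Ha$.
Put $w=F_\nu(z)$, so that $\nu(f)=1/w$ and $(k_\nu f)(x)=1/(w-x)$.

The space $K=PH\cap D(A)$ is dense in $PH$, since $\ker P\subset D(A)$ gives
$PD(A)\subset D(A)$. Moreover $(w-A)K=PH$, since $(w-A)^{-1}$ commutes with $P$. So,
for this $f$, the two conditions read
\[
\text{(I)}\quad P(z-B)^{-1}w\eta=\eta,\qquad\qquad
\text{(M)}\quad P(z-C)^{-1}(w-A)\eta=\eta,\qquad\qquad\eta\in K.
\]
Fix $\eta\in K$. If $Pu=\eta$, then $u-\eta\in\ker A$, and so
\begin{equation}\label{eq:obs}
u\in D(A),\qquad Au=A\eta.
\end{equation}

Assume (I) and $A+B\subset C$. The vector $u=(z-B)^{-1}w\eta$ satisfies $Pu=\eta$. By
\eqref{eq:obs} it lies in $D(A)\cap D(B)$, and
\[
(z-C)u=(z-B)u-Au=(w-A)\eta .
\]
Thus $P(z-C)^{-1}(w-A)\eta=Pu=\eta$, which is (M).

Assume (M) and $C-A\subset B$. The vector $u=(z-C)^{-1}(w-A)\eta$ satisfies
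$Pu=\eta$. By \eqref{eq:obs} it lies in $D(A)\cap D(C)$, and
\[
(z-B)u=(z-C)u+Au=w\eta .
\]
Thus $P(z-B)^{-1}w\eta=Pu=\eta$, which is (I).
\end{proof}

\section{Monotone increment processes, Markov processes, and Loewner chains}
\label{sec:corr}

\subsection{From monotone increment processes to Loewner chains}

Let $(X_t)$ be a SAIP and put $Y_{st}=\overline{X_t-X_s}$, so that
$Y_{0t}=\overline{X_t}$. For $s\le t\le u$, the symmetric operator $Y_{st}+Y_{tu}$
agrees with $Y_{su}$ on the core in Definition~\ref{def:saip}(b). By (O2),
\begin{equation}\label{eq:sum}
Y_{st}+Y_{tu}\subset Y_{su}.
\end{equation}

\begin{theorem}\label{thm:hemi}
The distributions $(\mu_{st})$ of the increments of a SAIP form a hemigroup.
\end{theorem}

\begin{proof}
Clearly $\mu_{ss}=\delta_0$, and continuity is part of the definition. Take the
projections of Lemma~\ref{lem:flag} for $(Y_{0s},Y_{st},Y_{tu})$. By \eqref{eq:sum},
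Proposition~\ref{prop:key} gives (M) for
$(A,B,C,P,\nu)=(Y_{st},Y_{tu},Y_{su},Q_2,\mu_{tu})$. Applying $\Phi$ to (M), we get
$\mu_{su}(f)=\mu_{st}(k_{\mu_{tu}}f)$. By \eqref{eq:conv},
$\mu_{su}=\mu_{st}\rhd\mu_{tu}$.
\end{proof}

\begin{theorem}\label{thm:unique}
Two SAIPs are equivalent if and only if they have the same hemigroup.
\end{theorem}

\begin{proof}
Equivalent SAIPs have the same measures $\mu_{0t}$, hence the same hemigroup by
Lemma~\ref{lem:univ}.

For the converse, fix a SAIP and times $0=t_0<\dots<t_n$. Put $A_j=Y_{0t_j}$,
$B_j=Y_{t_{j-1}t_j}$ and $k_j=k_{\mu_{t_{j-1}t_j}}$, and take the projections $Q_j$ of
Lemma~\ref{lem:flag} for $(B_1,\dots,B_n)$. We have $A_0=0$ and
$A_{j-1}+B_j\subset A_j$, so $\ker Q_j\subset\ker A_j$ by induction on $j$.
Proposition~\ref{prop:key} then gives
\begin{equation}\label{eq:lower}
Q_{j-1}f(A_j)Q_{j-1}=(k_jf)(A_{j-1})\,Q_{j-1},\qquad f\in C_b.
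\end{equation}

We claim that $\Phi(f_1(A_{i_1})\cdots f_m(A_{i_m}))$, with $f_l\in C_b$, depends on
the process only through $k_1,\dots,k_n$. We use induction on
$\sum_l(1+i_l)$, the empty product having value $1$.

Replacing each $f_l$ by $f_l-f_l(0)$ changes the product by a linear combination of
shorter products. So we may assume that all $f_l(0)=0$. If some $i_l$ is zero, the
product vanishes. If two adjacent indices agree, we merge the two factors and apply
the induction hypothesis. Otherwise, choose $p$ such that $j=i_p$ is maximal. On each
side of $f_p(A_j)$ stands either $\xi$ or a factor of index less than $j$. By (O3),
both absorb $Q_{j-1}$. By \eqref{eq:lower} we may thus replace $f_p(A_j)$ by
$(k_jf_p)(A_{j-1})$, and the induction hypothesis applies again. This proves the
claim, and with it the theorem.
\end{proof}

\subsection{From Loewner chains to Markov processes}

This step is classical probability, and it is essentially the same as in
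\cite{FHS20}.

\begin{theorem}\label{thm:markov}
The formula $k_{st}=k_{\mu_{st}}$ gives a bijection between hemigroups and
equivalence classes of $\rhd$-homogeneous Markov processes with $M_0=0$.
\end{theorem}

\begin{proof}
Since $\delta_x\rhd\delta_y=\delta_{x+y}$, a kernel $k$ satisfies
$\delta_x\rhd k(y,\cdot)=k(x+y,\cdot)$ for all $x,y$ if and only if $k=k_\nu$ with
$\nu=k(0,\cdot)$. By \eqref{eq:conv} and (F3), the kernels $k_{\mu_{st}}$ form a weakly
continuous family of transition kernels if and only if $(\mu_{st})$ is a hemigroup.
Every family of transition kernels on $\R$ belongs to a Markov process started at
$0$, and it determines the finite-dimensional distributions of that process
\cite[Theorem~8.4 and Proposition~8.2]{Kal02}. Conversely, the law of $M_t$ is
$\mu_{0t}$, so equivalent processes have the same hemigroup by Lemma~\ref{lem:univ}.
\end{proof}

\subsection{From Markov processes to monotone increment processes}

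Let $(M_t)$ be a $\rhd$-homogeneous Markov process with $M_0=0$ and hemigroup
$(\mu_{st})$, and define $X_t$ by \eqref{eq:model}. Let $P_t=\E[\,\cdot\,|\,\cF_t]$,
an orthogonal projection in $H$. Let $A_t$ be the self-adjoint operator which is
multiplication by $M_t$ on $P_tH=L^2(\cF_t)$ and zero on $\ker P_t$. For
$h\in D(X_t)$ we have $X_th=M_tP_th$. Hence $X_t\subset A_t$, and $X_t$ is symmetric.

\begin{lemma}\label{lem:esa}
Let $t_1\le\dots\le t_n$ and $D=D(X_{t_1})\cap\dots\cap D(X_{t_n})$. Then $D$ is
dense, and every real linear combination of $X_{t_1},\dots,X_{t_n}$ is essentially
self-adjoint on $D$.
\end{lemma}

\begin{proof}
The space $D$ is dense, since it contains every $h\in H$ supported in a set on which
$M_{t_1},\dots,M_{t_n}$ are bounded. We start from the zero operator on $D$ and add
the terms one at a time, latest time first.

Suppose that $T=\sum_{j>i}c_jX_{t_j}$ is essentially self-adjoint on $D$, and let
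$S=T+c_iX_{t_i}$ on $D$. Let $E_N$ be multiplication by the indicator of
$\{|M_{t_i}|\le N\}$. It preserves $D$. Since this indicator is
$\cF_{t_i}$-measurable, $E_N$ commutes on $D$ with $X_{t_j}$ for all $j\ge i$. The
operator $E_NX_{t_i}$ is bounded and symmetric, so $S_N=T+c_iE_NX_{t_i}$ is
essentially self-adjoint on $D$ by (O1).

Now let $z=\pm i$ and $\psi\perp(z-S)D$. For $h\in D$,
\[
\langle E_N\psi,(z-S_N)h\rangle=\langle\psi,(z-S)E_Nh\rangle=0 .
\]
As $(z-S_N)D$ is dense, $E_N\psi=0$. Letting $N\to\infty$ gives $\psi=0$. By (O1),
$S$ is essentially self-adjoint.
\end{proof}

\begin{theorem}\label{thm:exist}
The family $(X_t)$ is a SAIP, and its hemigroup is $(\mu_{st})$.
\end{theorem}

\begin{proof}
We have $X_0=0$. By Lemma~\ref{lem:esa}, each $X_t$ is essentially self-adjoint, and
conditions (a) and (b) of Definition~\ref{def:saip} hold.

Let $s\le t$ and $Y_{st}=\overline{X_t-X_s}$. By (O2), $A_t-A_s\subset Y_{st}$. Both
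$A_s$ and $A_t$ vanish on $\ker P_t$, so
\begin{equation}\label{eq:ker}
\ker P_t\subset\ker Y_{st}.
\end{equation}
For $h\in P_sH$ and $f\in C_b$, the Markov property gives
\[
P_sf(A_t)h=\E[f(M_t)h\,|\,\cF_s]=(k_{\mu_{st}}f)(M_s)\,h=(k_{\mu_{st}}f)(A_s)\,h .
\]
This is (M) for $(A,B,C,P,\nu)=(A_s,Y_{st},A_t,P_s,\mu_{st})$. By
Proposition~\ref{prop:key},
\begin{equation}\label{eq:ind}
P_sf(Y_{st})P_s=\mu_{st}(f)\,P_s .
\end{equation}
Since $P_s\xi=\xi$, the distribution of $Y_{st}$ is $\mu_{st}$, and (c) follows.
Finally, let $0=t_0\le t_1\le\dots\le t_n$. By \eqref{eq:ker} and \eqref{eq:ind},
Lemma~\ref{lem:flag} applies with $B_j=Y_{t_{j-1}t_j}$ and $Q_j=P_{t_j}$. This gives
(d).
\end{proof}

\subsection{Summary of the one-to-one correspondences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of the three classes is in bijection with the set of hemigroups. For Loewner
chains this is Lemma~\ref{lem:univ}, and for Markov processes it is
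Theorem~\ref{thm:markov}. For SAIPs, the map to hemigroups is well defined and
injective by Theorems~\ref{thm:hemi} and~\ref{thm:unique}, and it is surjective by
Theorems~\ref{thm:markov} and~\ref{thm:exist}.

It remains to see that the three maps in the theorem preserve the hemigroup. The
first one does, because $F_t=F_{\mu_{0t}}$. The second one does, because
$F_s^{-1}\circ F_t=F_{\mu_{st}}$, so that \eqref{eq:kernel} means
$k_{st}=k_{\mu_{st}}$. The third one does by Theorem~\ref{thm:exist}. Hence all three
are bijections, and their cyclic compositions are the identity.
\end{proof}

\end{document}
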